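\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ram}{\mathrm{ram}_S}
\newcommand{\dv}{\mathrm{div}}

\title{A short proof of the local-global principle for $H^3$ of function fields of surfaces over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a smooth projective surface over a finite field, with function field $K$. We give a short proof of Pirutka's local-global principle for the divisibility of a class in $H^3(K,\Z/\ell)$ by a class in $H^2(K,\Z/\ell)$. An elementary moving lemma for divisors replaces the analysis of the ramification points. The proof works modulo any integer invertible in $K$ and needs no roots of unity.
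\end{abstract}

\section{Introduction}

Let $K$ be the function field of a surface over a finite field, or of a curve over a $p$-adic field. A Galois cohomology class $\xi$ of degree three over $K$ is called divisible by a class $\alpha$ of degree two if $\xi=\alpha\cup f$ for some $f\in K^*$. One would like to test this property over the completions of $K$.

For coefficients of prime order $\ell$ and for $\alpha$ a symbol, such a local-global principle is due to Parimala and Suresh \cite{PS10, PS16}. They applied it to the $u$-invariant of function fields of $p$-adic curves and to the unramified cohomology of conic bundles. For surfaces over a finite field, Pirutka extended the principle to classes $\alpha$ of index $\ell$ \cite[Th\'eor\`eme 4.1]{Pi11}, and then to all classes in $H^2(K,\Z/\ell)$ \cite[Theorem 1.1]{Pi13}. For curves over a local field, Gosavi \cite{Go} gave a different proof, which allows composite moduli. It is based on patching and so requires a complete discretely valued base field.

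To our knowledge, the proof in \cite{Pi13} is the only one available for an arbitrary $\alpha$ on a surface over a finite field. It uses Saltman's classification \cite{Sa07} of the double points of the ramification divisor into cold, cool, chilly and hot points. It then blows up the surface to break certain circuits, and corrects a candidate for $f$ several times, finally by a norm from an auxiliary cyclic extension constructed as in \cite{Sa08, PS16}.

In this note we show that all these steps can be omitted. We prove:

\begin{theo}\label{lg}
Let $S$ be a smooth projective integral surface over a finite field $\FF$, let $K=\FF(S)$ and let $n\geq 1$ be an integer invertible in $\FF$. Let $\xi\in H^3(K,\mu_n^{\otimes 2})$ and $\alpha\in H^2(K,\mu_n)$, and suppose that $C=\ram(\xi)\cup\ram(\alpha)$ is a simple normal crossings divisor. For an integral curve $D\subset S$, write $K_D$ for the completion of $K$ at $D$. If for every such $D$ there is $f_D\in K_D^*$ with $\xi=\alpha\cup f_D$ in $H^3(K_D,\mu_n^{\otimes 2})$, then there is $f\in K^*$ with $\xi=\alpha\cup f$ in $H^3(K,\mu_n^{\otimes 2})$.
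\end{theo}

If $n=\ell$ is a prime and $K$ contains a primitive $\ell^{\mathrm{th}}$ root of unity, then $\mu_\ell\simeq\Z/\ell$ and this is exactly \cite[Theorem 1.1]{Pi13}.

Our proof begins and ends like that of Parimala and Suresh. By weak approximation one finds $f$ such that $\xi-\alpha\cup f$ is unramified along $C$. It is then enough to show that this class is also unramified along the remaining part $E$ of $\dv(f)$ modulo $n$, and the only possible obstructions are at the points of $E\cap C$. The new step is to choose $f$ so that $E$ has \emph{a single branch} at each of these points. We allow $E$ to pass through the double points of $C$ and to be singular there. The reciprocity law says that the obstructions attached to the branches at a point add up to zero, so that with a single branch there is no obstruction. In particular, we never need a local description of $\alpha$.

Section \ref{snot} recalls the classical results that we use and contains two local lemmas. In section \ref{slg} we prove the moving lemma (proposition \ref{move}) and deduce theorem \ref{lg}.

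\section{Residues and curves with one branch}\label{snot}

\subsection{Notations and classical results}

\subsubsection{Residues}

Let $v$ be a discrete valuation on a field $F$, with valuation ring $A$ and residue field $\kappa$, and let $n$ be invertible in $\kappa$. The residue maps
$$\partial_v: H^i(F,\mu_n^{\otimes j})\to H^{i-1}(\kappa,\mu_n^{\otimes j-1})$$
factor through the cohomology of the completion of $F$. A class $\beta$ is {\bf unramified} at $v$ if $\partial_v(\beta)=0$ or, equivalently, if it comes from $H^i_{\text{\'et}}(A,\mu_n^{\otimes j})$. By restriction to the closed point it then has a {\bf specialisation} $\bar\beta\in H^i(\kappa,\mu_n^{\otimes j})$, and
\begin{equation}\label{cup}
\partial_v(\beta\cup f)=\pm\, v(f)\,\bar\beta\qquad\text{for all } f\in F^*,
\end{equation}
where $f$ is viewed in $H^1(F,\mu_n)=F^*/F^{*n}$ (see \cite[\S 3]{CT}). The sign depends on conventions and plays no role here.

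\subsubsection{Surfaces over a finite field}

From now on $S$, $K$ and $n$ are as in theorem \ref{lg}. For a closed point $P\in S$ we write $A_P=\OO_{S,P}$, with maximal ideal $\mm_P$, completion $\hat A_P$ and residue field $\kappa(P)$. An integral curve $D\subset S$ defines a valuation $v_D$ on $K$, with residue field $\kappa(D)$ and residue map $\partial_D$. For a cohomology class $\beta$ over $K$, the {\bf ramification divisor} $\ram(\beta)$ is the union of the finitely many $D$ with $\partial_D(\beta)\neq 0$.

A {\bf branch} at $P$ is a pair $(D,Q)$, where $D\subset S$ is an integral curve and $Q$ is a point above $P$ of the normalisation $\tilde D$ of $D$. The point $Q$ defines a residue map $\partial_Q$ on the cohomology of $\kappa(D)$.

We use the following four classical theorems, all of which are also used in \cite{PS16} and \cite{Pi13}.

\begin{prop}\label{classical}
Let $P\in S$ be a closed point and let $D\subset S$ be an integral curve.
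\begin{itemize}
\item[(i)] {\rm (Purity, \cite[\S 3.6, \S 3.8]{CT}.)} If $\beta\in H^2(K,\mu_n)$ and $P\notin\ram(\beta)$, then $\beta$ comes from $H^2_{\text{\rm\'et}}(A_P,\mu_n)$.
\item[(ii)] {\rm (Reciprocity, \cite[Proposition 1.7]{Ka}.)} For $\eta\in H^3(K,\mu_n^{\otimes 2})$ one has
$$\sum_{(D',Q)}\mathrm{Cor}_{\kappa(Q)/\kappa(P)}\,\partial_Q\partial_{D'}(\eta)=0\quad\text{in } H^1(\kappa(P),\Z/n),$$
where the sum is over all the branches at $P$.
\item[(iii)] {\rm (Hasse, see \cite[\S 6.5]{GS}.)} A class in $H^2(\kappa(D),\mu_n)$ which is unramified at all closed points of $\tilde D$ is zero.
\item[(iv)] {\rm (Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite[p.~790]{CTSS}; see also \cite{Ka}.)} A class in $H^3(K,\mu_n^{\otimes 2})$ which is unramified at all integral curves of $S$ is zero.
\end{itemize}
\end{prop}

\subsection{Reciprocity for a single branch}

We say that an effective divisor $E$ on $S$ is {\bf analytically irreducible} at a closed point $P\in E$ if a local equation of $E$ is an irreducible element of $\hat A_P$. For a regular curve $E$, the argument of the next lemma is already in \cite[\S 2]{PS16}.

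\begin{lem}\label{onebranch}
Let $E$ be an effective divisor which is analytically irreducible at $P$. Let $\eta\in H^3(K,\mu_n^{\otimes 2})$ be such that $\ram(\eta)\subset\mathrm{Supp}(E)$. Then $\partial_Q\partial_D(\eta)=0$ for every branch $(D,Q)$ at $P$.
\end{lem}

\begin{proof}
Let $R=\OO_{E,P}$. Since $\hat A_P$ is factorial, the completion $\hat R$ is a domain, and so is $R$. Thus only one component $D$ of $E$ passes through $P$, and $R=\OO_{D,P}$. Let $\tilde R$ be the normalisation of $R$, which is a finite $R$-module. The ring $\tilde R\otimes_R\hat R$ is the product of the completed local rings of $\tilde D$ at the points above $P$. By flatness it embeds in the domain $\kappa(D)\otimes_R\hat R$, so there is only one such point $Q$.

For all the other branches $(D',Q')$ at $P$ we have $\partial_{D'}(\eta)=0$. Hence the reciprocity law reduces to $\mathrm{Cor}_{\kappa(Q)/\kappa(P)}\,\partial_Q\partial_D(\eta)=0$. For an extension of finite fields the corestriction is injective on $H^1(-,\Z/n)$, since it is dual to the transfer, which sends the Frobenius of $\kappa(P)$ to that of $\kappa(Q)$. So $\partial_Q\partial_D(\eta)=0$.
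\end{proof}

\subsection{Local equations at a nodal point}

The second lemma says that a germ of a curve can be made analytically irreducible without changing its intersection with the node $xy=0$. The test for irreducibility that we apply is the classical Newton polygon criterion.

\begin{lem}\label{node}
Let $k$ be a finite field, let $\mm$ be the maximal ideal of $k[[x,y]]$ and let $s\in\mm$ be divisible neither by $x$ nor by $y$. There exist $\tau\in k[[x,y]]$ and $m\geq 1$ such that $s+xyt$ is irreducible for all $t\in\tau+\mm^m$.
\end{lem}

\begin{proof}
Write the terms of lowest degree of $s(x,0)$ and $s(0,y)$ as $ux^{ad}$ and $vy^{bd}$, where $u,v\in k^*$, $a,b,d\geq 1$ and $\gcd(a,b)=1$.

Let $q=|k|$ and let $k'/k$ be the extension of degree $d$. As the norm is surjective, $k'$ has $1+q+\dots+q^{d-1}$ elements of norm $v/u$. The proper subextensions of $k'/k$ contain at most $\sum_{0<e<d}q^e$ elements in total. So there is $\theta$ of norm $v/u$ with $k'=k(\theta)$, and the binary form
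$$\Phi(X,Y)=u\,N_{k'/k}(X+\theta Y)=uX^d+\dots+vY^d$$
is irreducible over $k$. The series
$$\Phi(x^a,y^b)+\big(s(x,0)-ux^{ad}\big)+\big(s(0,y)-vy^{bd}\big)$$
is congruent to $s$ modulo $xy$. We write it as $s+xy\tau$ and we put $m=abd$.

Give $x$ the weight $b$ and $y$ the weight $a$. If $t\in\tau+\mm^m$, the part of lowest weight of $s+xyt$ is $\Phi(x^a,y^b)$, which has weight $m$. Suppose that $s+xyt$ is a product of two non-units. Taking the parts of lowest weight, we get $\Phi(x^a,y^b)=F_1F_2$, where the polynomials $F_\nu$ are homogeneous of positive weight. As $F_\nu$ is divisible neither by $y$ nor by $x$, it contains a pure power of $x$ and a pure power of $y$, so its weight is a multiple of $ab$. For each monomial $x^iy^j$ of $F_\nu$ we then have $ab\mid bi+aj$, hence $a\mid i$ and $b\mid j$. Thus $F_\nu=\Phi_\nu(x^a,y^b)$ for a nonconstant binary form $\Phi_\nu$, and $\Phi=\Phi_1\Phi_2$. This is a contradiction.
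\end{proof}

\section{The local-global principle}\label{slg}

\subsection{Additional notations}

Let $\xi$, $\alpha$ and $C$ be as in theorem \ref{lg}. If $C$ is empty, then $\xi=0$ by proposition \ref{classical}(iv) and we take $f=1$. So we assume that $C$ is not empty, and we write $C=\sum_i C_i$, where the $C_i$ are distinct integral curves. A closed point $P\in C$ is a {\bf curve point} if it lies on only one $C_i$, and a {\bf nodal point} otherwise. At a curve point $C$ is regular. At a nodal point we have $\hat A_P=\kappa(P)[[x,y]]$, where $x,y\in A_P$ are equations of the two components of $C$ through $P$.

For two divisors on $S$ we write $Z\equiv Z'$ if $Z-Z'\in n\,\mathrm{Div}(S)$.

\subsection{Plan of the proof}

We construct $f$ as a product $gh$ of two functions.
\begin{enumerate}
\item The function $g$ approximates the local solutions $f_{C_i}$.
\item The function $h$ is equal to $1$ on each $C_i$, so that it preserves this approximation. It moves the rest of $\dv(g)$, modulo $n$, to a divisor to which lemma \ref{onebranch} applies at each of its points on $C$.
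\end{enumerate}

\subsection{First choice of the function}

By weak approximation there is $g\in K^*$ such that, for all $i$, the quotient $g/f_{C_i}$ is a unit of $K_{C_i}$ with image $1$ in $\kappa(C_i)$. Reducing the coefficients of $\dv(g)$ modulo $n$, we can write
\begin{equation}\label{divg}
\dv(g)\equiv\sum_i r_iC_i+Z,
\end{equation}
where $Z$ is an effective divisor which contains none of the $C_i$.

\subsection{Adjusting term}

The following moving lemma involves neither $\xi$ nor $\alpha$. We use Serre's vanishing theorem to prescribe finitely many jets of a section, as is usual for Bertini theorems over finite fields (cf.\ \cite[Lemma 2.1]{Po}).

\begin{prop}\label{move}
Let $Z$ be an effective divisor on $S$ containing none of the $C_i$. There exist $h\in K^*$ and an effective divisor $E$ such that
\begin{itemize}
\item[(i)] for all $i$, $h$ is a unit at $C_i$ with image $1$ in $\kappa(C_i)$;
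\item[(ii)] $Z+\dv(h)\equiv E$;
\item[(iii)] $E\cap C$ is finite and $E$ is analytically irreducible at every point of $E\cap C$.
\end{itemize}
\end{prop}

\begin{proof}
Choose an ample effective divisor $H$ containing no $C_i$ and no nodal point. For instance, take a hypersurface section avoiding the nodal points and one closed point on each $C_i$. Let $\PP$ be the finite set $C\cap\mathrm{Supp}(Z+H)$. For an integer $N\geq 1$ and a function
$$\varphi\in H^0(S,\OO_S(Z+nNH-C))\subset K,$$
we put
$$h=1+\varphi,\qquad E=Z+nNH+\dv(h).$$
Since $\varphi$ vanishes along each $C_i$, the function $h$ is nonzero and satisfies (i). The divisor $E$ is effective because $1$ and $\varphi$ are both sections of $\OO_S(Z+nNH)$, and (ii) is clear. It remains to choose $N$ and $\varphi$ so that (iii) holds.

For a closed point $P\in C$, let $c_P, s_P\in A_P$ be local equations of $C$ and of $Z+nNH$ respectively. Then $\varphi=c_Pt_P/s_P$ with $t_P\in A_P$, and $E$ has the local equation
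$$s_Ph=s_P+c_Pt_P.$$
In particular $E\cap C=\PP$ as sets. We claim that for each $P\in\PP$ there are an integer $m_P\geq 1$, \emph{independent of $N$}, and an element $\tau_P\in\hat A_P$, such that this equation is irreducible in $\hat A_P$ as soon as
\begin{equation}\label{jets}
t_P\in\tau_P+\mm_P^{m_P}\hat A_P.
\end{equation}
There are two cases.
\begin{enumerate}
\item If $P$ is a curve point, then $c_P\in\mm_P\setminus\mm_P^2$, so we can choose $\tau_P\in\{0,1\}$ with $s_P+c_P\tau_P\notin\mm_P^2$. We take $m_P=1$. Under (\ref{jets}) we have $s_P+c_Pt_P\in\mm_P\setminus\mm_P^2$, and such an element is irreducible in $\hat A_P$.
\item If $P$ is a nodal point, we take $c_P=xy$. Since $P\notin H$, we can take for $s_P$ a fixed local equation of $Z$, which does not depend on $N$. It has nonzero image in the discrete valuation rings $A_P/(x)$ and $A_P/(y)$, hence in their completions. Lemma \ref{node} then gives $\tau_P$ and $m_P$.
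\end{enumerate}

Let $\mathcal I\subset\OO_S$ be the ideal sheaf of the finite subscheme $\coprod_{P\in\PP}\mathrm{Spec}(A_P/\mm_P^{m_P})$. It does not depend on $N$. As $H$ is ample, Serre's vanishing theorem \cite[III.5.3]{Ha} gives
$$H^1(S,\mathcal I\otimes\OO_S(Z-C+nNH))=0$$
for $N$ large enough. For such an $N$ the map
$$H^0(S,\OO_S(Z+nNH-C))\to\bigoplus_{P\in\PP}A_P/\mm_P^{m_P},\qquad \varphi\mapsto (t_P)_{P\in\PP}$$
is surjective. We can therefore choose $\varphi$ so that (\ref{jets}) holds for all $P\in\PP$.
\end{proof}

\subsection{End of the proof of theorem \ref{lg}}

Apply proposition \ref{move} to the divisor $Z$ of (\ref{divg}), and put $f=gh$ and $\eta=\xi-\alpha\cup f$. Then
$$\dv(f)\equiv\sum_i r_iC_i+E.$$
The unit $f/f_{C_i}$ has image $1$ in $\kappa(C_i)$, so it is an $n^{\mathrm{th}}$ power in $K_{C_i}$ by Hensel's lemma. Hence $\eta$ vanishes over $K_{C_i}$, and $\partial_{C_i}(\eta)=0$. At any other integral curve $D$ both $\xi$ and $\alpha$ are unramified, and (\ref{cup}) gives
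\begin{equation}\label{resD}
\partial_D(\eta)=\pm\, v_D(f)\,\bar\alpha,
\end{equation}
where $\bar\alpha\in H^2(\kappa(D),\mu_n)$ is the specialisation of $\alpha$. If such a $D$ is not a component of $E$, then $n$ divides $v_D(f)$ and this residue is zero. Thus $\ram(\eta)\subset\mathrm{Supp}(E)$.

Now let $D$ be a component of $E$, let $Q$ be a closed point of $\tilde D$ and let $P$ be its image in $S$. We check that $\partial_Q\partial_D(\eta)=0$.
\begin{enumerate}
\item If $P\in C$, then $E$ is analytically irreducible at $P$ and we apply lemma \ref{onebranch}.
\item If $P\notin C$, then $\alpha$ comes from $H^2_{\text{\'et}}(A_P,\mu_n)$ by proposition \ref{classical}(i). The map $A_P\to\kappa(D)$ factors through $\OO_{\tilde D,Q}$, so $\bar\alpha$ is unramified at $Q$. By (\ref{resD}), so is $\partial_D(\eta)$.
\end{enumerate}
By proposition \ref{classical}(iii) we get $\partial_D(\eta)=0$. So $\eta$ is unramified at every integral curve of $S$, and $\eta=0$ by proposition \ref{classical}(iv). \qed

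\begin{rem}
Proposition \ref{classical}(iv) is only used to pass from ``$\eta$ is unramified'' to ``$\eta=0$''. Any proof has to include this statement, because it is the case $\alpha=0$ of theorem \ref{lg}. Indeed, $H^3(\kappa(D),\mu_n^{\otimes 2})=0$ for the global field $\kappa(D)$, so a class of degree three is unramified at $D$ if and only if it vanishes over $K_D$.
\end{rem}

\end{document}
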